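\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Haldane's expansion for the ground state of quantum hard rods}
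\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-distance behaviour of the ground state of one-dimensional quantum hard rods, at every density below close packing. We prove that the one-body density matrix, for bosons and for fermions, and the pair correlation have complete asymptotic expansions of the form predicted by Haldane in 1981. The amplitude of every harmonic is given explicitly by Barnes $G$-functions. The proof rests on an exact formula for the density matrix, which extends Lenard's determinant from point particles to rods of positive length.
\end{abstract}

\section{Introduction}

The gas of quantum hard rods consists of particles on a circle which move freely, except that no two of them may come closer than a fixed distance $a$. Its ground state was found by Nagamiya \cite{Na} in 1940: once the rods are shrunk to points, it is the modulus of a Slater determinant of plane waves. The correlation functions cannot be read off from this description. The amount by which an interval shrinks depends on the number of rods it contains, and the fluctuations of this number change the critical exponents.

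Haldane \cite{Ha} predicted that, in a one-dimensional quantum fluid of density $\rho$, the one-body density matrix $\gamma$ and the pair correlation $\rho_2$ are sums of oscillating power laws:
\begin{equation}\label{eq:haldane}
\gamma(r)\approx\sum_m \mathsf A_m\frac{e^{2\pi i m\rho r}}{r^{\frac1{2K}+2m^2K}},
\qquad
\rho_2(r)\approx\rho^2-\frac{K}{2\pi^2r^2}+\sum_{m\ge1}\mathsf B_m\frac{\cos(2\pi m\rho r)}{r^{2m^2K}}.
\end{equation}
In the first sum $m$ is an integer for bosons and a half-integer for fermions. The Luttinger parameter $K$ is fixed by the equation of state, while the amplitudes are left undetermined. For hard rods $K=(1-\rho a)^2$, which takes every value in $(0,1)$. Bosonic rods are therefore expected to have two regimes \cite{MABC1}:
\begin{itemize}
\item if $\rho a<1-1/\sqrt2$, the density matrix is not integrable and the momentum distribution has a power divergence at zero, called a \emph{quasi-condensate};
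\item if $\rho a>1-1/\sqrt2$, the momentum distribution is bounded, and the slowest decay is that of the density oscillations.
\end{itemize}

Our main result is a proof of \eqref{eq:haldane} for hard rods, at all densities and for all harmonics, with closed formulas for the amplitudes (Theorems \ref{th:gamma} and \ref{th:pair}).

The case $a=0$ is the impenetrable gas of Girardeau \cite{Gi}, for which $K=1$. Lenard \cite{Le} expressed its density matrix as a determinant, and the asymptotics were worked out in \cite{VT,JMMS}. For $a>0$, the density matrix has been studied by Monte Carlo simulation, with fits to \eqref{eq:haldane}, in \cite{MABC1,MABC2,YZS}. The closest analytic works concern the density correlations. Kiedrzy\'nski, Witkowska and Panfil \cite{KWP} computed the form factors of the density and obtained from them the prefactors $\mathsf B_m$, taking the form \eqref{eq:haldane} from Luttinger liquid theory. Gamayun and Panfil \cite{GP} found an exact formula for the dynamical structure factor, which at equal times expresses $\rho_2$ through level spacing distributions of random matrices. To our knowledge, for $a>0$ there was no exact formula for $\gamma$, and no proof even of the leading exponent in either part of \eqref{eq:haldane}. For other models, Luttinger exponents have been established at weak coupling by renormalisation \cite{BFM}, and derived for integrable systems by formal summation of form factors \cite{KKMST2}. The pair correlation of the $\mathrm{Sine}_\beta$ process, which describes the Calogero--Sutherland gas, is studied in \cite{DM,As}.

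The proof has three steps. We first sort configurations according to the number $k$ of rods lying between the two points. Moving one rod across them translates these $k$ rods by $a$ in the shrunken picture, and we show that the generating function in $k$ is nevertheless a Fredholm determinant (Proposition \ref{prop:det}). We then expand this determinant to all orders (Proposition \ref{prop:exp}). Finally we sum over $k$ by Poisson's formula (Proposition \ref{prop:sum}), which selects one value of the generating parameter for each harmonic.

Several of the tools are known. The shrinking map is classical, and its bijective form with a tagged particle has a lattice counterpart in \cite{Ma}. Sums over the number of intervening particles appear in \cite{CH} for lattice models, and in \cite{GP} for $\rho_2$. The determinants are analysed with the theory of integrable operators \cite{IIKS}, the steepest descent method of \cite{DZ}, and confluent hypergeometric parametrices as in \cite{KKMST,DIK}. The description of their expansions as sums over integer shifts of one parameter was conjectured in \cite[Conjecture 2.1]{KKMST}; see also \cite{IAC}. We prove the cases that we need. The only asymptotic result on determinants that we quote is \cite[Theorem 2.1]{KKMST}, which identifies a constant for small values of the parameters.

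Two questions are not treated here. One is the regime where $r$ is comparable to the length of the circle, which governs the largest eigenvalue of the density matrix. The other is the time-dependent field correlation.

\subsection*{Notation and conventions}
We use the following symbols for the gas of rods and for the gas of points obtained by shrinking them.
\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & Rods & Points\\
\hline
Length of the circle & $L$ & $\ell=L-Na$\\
Positions & $x_j$ & $y_j$\\
Distance between the two marked points & $r$ & $x$\\
Density & $\rho$ & $b\rho$\\
\hline
\end{tabular}
\end{center}
\begin{itemize}
\item We set $b=(1-\rho a)^{-1}=K^{-1/2}$.
\item $G$ is the Barnes function, so $G(z+1)=\Gamma(z)G(z)$ and $G(1)=1$. Powers and logarithms take their principal values, and $\sigma_3=\operatorname{diag}(1,-1)$.
\item The sign $\simeq$ denotes a complete asymptotic expansion. Each term is a bounded oscillating factor times $r^{-\lambda}$ times a polynomial in $\log r$. For every $M$, finitely many terms have $\lambda\le M$, and subtracting them leaves $O(r^{-M})$.
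\end{itemize}

\section{Model and results}

Fix $a>0$ and $\rho>0$ with $\rho a<1$, and place $N$ rods on a circle of length $L=N/\rho$. The Hamiltonian is $-\sum_j\partial_{x_j}^2$ on the set of configurations whose mutual distances exceed $a$, with Dirichlet boundary conditions. Label the rods so that $x_0<x_1<\dots<x_{N-1}<x_0+L$, and put
\begin{equation}\label{eq:y}
y_j=x_j-x_0-ja,\qquad
\Delta(y_0,\dots,y_{N-1})=\prod_{i<j}2\sin\frac{\pi(y_j-y_i)}{\ell}.
\end{equation}
The value of $\Delta$ does not depend on which rod is labelled $0$. It is positive on allowed configurations, vanishes when two rods touch, and is an eigenfunction of the Laplacian. The bosonic ground state is therefore the symmetric function
\[
\Psi=Z^{-1/2}\Delta(y_0,\dots,y_{N-1}),
\]
extended by $0$ to forbidden configurations and normalised in $L^2([0,L)^N)$. For odd $N$, the fermionic ground state is $\Psi$ multiplied by the sign of the permutation that orders the positions.

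Let $\kappa=0$ for bosons and $\kappa=1$ for fermions. For $r\ge0$, the \emph{one-body density matrix} and the \emph{pair correlation} are
\begin{align}
\gamma(r)&=\lim_{N\to\infty}N\int_{[0,L)^{N-1}}(-1)^{\kappa k(X)}\,\Psi(0,X)\Psi(r,X)\dd X,\label{eq:gamma}\\
\rho_2(r)&=\lim_{N\to\infty}N(N-1)\int_{[0,L)^{N-2}}\Psi(0,r,X)^2\dd X,\label{eq:rho2}
\end{align}
where $k(X)$ is the number of coordinates of $X$ in $(0,r)$. The limits exist by Proposition \ref{prop:det}. Both functions are even in $r$, and $|\gamma|\le\rho$.

\begin{theorem}[Density matrix]\label{th:gamma}
Let $0<\rho a<1$, $K=(1-\rho a)^2$ and $b=K^{-1/2}$. There are polynomials $Q_{m,n}$ such that, as $r\to\infty$,
\begin{equation}\label{eq:thgamma}
\gamma(r)\simeq\rho\sum_{m\in\Z+\kappa/2}\frac{e^{2\pi i m(\rho r-1/2)}}{(2\pi\rho r)^{\frac1{2K}+2m^2K}}
\Big(A_m+\sum_{n\ge1}\frac{Q_{m,n}(\log r)}{r^n}\Big),
\end{equation}
where
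\begin{equation}\label{eq:Am}
A_m=\frac{(2\pi)^{1-b}}{b}\,e^{(b-1)(b+3)/2}\,
G\Big(1+\frac b2+\frac mb\Big)^2G\Big(1+\frac b2-\frac mb\Big)^2 .
\end{equation}
\end{theorem}

The amplitudes $A_0$ and $A_{\pm1/2}$ are positive. Thus $\gamma(r)\sim\rho A_0(2\pi\rho r)^{-1/(2K)}$ for bosons. For fermions, the leading term is $2\rho A_{1/2}\sin(\pi\rho r)(2\pi\rho r)^{-(K+1/K)/2}$.

\begin{remark}
Setting $b=1$ in \eqref{eq:Am} gives $A_0=G(3/2)^4$ and $A_1=A_0/4$, the known constants of the impenetrable Bose gas. It also gives $A_{1/2}=1$, in agreement with the free-fermion formula $\sin(\pi\rho r)/(\pi r)$.
\end{remark}

The same parameter $K$ governs the density oscillations.

\begin{theorem}[Pair correlation]\label{th:pair}
Under the same assumptions, there are polynomials $\widetilde Q_{m,n}$ such that
\begin{equation}\label{eq:thpair}
\rho_2(r)\simeq\rho^2\sum_{m\in\Z}\frac{e^{2\pi i m\rho r}}{(2\pi\rho r)^{2m^2K}}
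\Big(B_m+\sum_{n\ge1}\frac{\widetilde Q_{m,n}(\log r)}{r^n}\Big),
\qquad
B_m=G\Big(2+\frac mb\Big)^2G\Big(2-\frac mb\Big)^2 .
\end{equation}
The part with $m=0$ is $\rho^2-K/(2\pi^2r^2)+O(r^{-3+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

\begin{remark}
The ground state energy per unit length is $e(\rho)=\pi^2\rho^3/(3(1-\rho a)^2)$, so that $K=\pi(2\rho/e''(\rho))^{1/2}$. This is Haldane's relation between the exponents and the compressibility.
\end{remark}

Let $\widehat\gamma(p)=\int_\R\gamma(r)e^{-ipr}\dd r$ be the momentum distribution, taken as an improper integral. The following consequence confirms the two regimes described in the introduction.

\begin{corollary}[Momentum distribution]\label{cor:mom}
Set $\alpha=1/(2K)$. For bosons:
\begin{itemize}
\item if $\rho a<1-1/\sqrt2$, then $\widehat\gamma(p)=\frac{A_0}{\pi}\Gamma(1-\alpha)\sin\big(\frac{\pi\alpha}2\big)\big|\frac p{2\pi\rho}\big|^{\alpha-1}+O(1)$ as $p\to0$;
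\item if $\rho a=1-1/\sqrt2$, then $\widehat\gamma(p)=\frac{A_0}\pi\log\frac1{|p|}+O(1)$ as $p\to0$;
\item if $\rho a>1-1/\sqrt2$, then $\widehat\gamma$ is bounded and continuous.
\end{itemize}
For fermions $\widehat\gamma$ is continuous at every density, so it has no jump at the Fermi momentum.
\end{corollary}

\section{Structure of the proof}

The statements above are invariant under a change of the unit of length. We choose it so that the points have density $1/\pi$. Then
\begin{equation}\label{eq:units}
\rho=\frac1{\pi b},\qquad a=\pi(b-1),\qquad \ell=\pi N,\qquad \frac\ell L=\frac1b .
\end{equation}
For $\vt,x\in\C$ and $\iota\in\{0,1\}$, set
\[
t=e^{2\pi i\vt},\qquad h_\iota(p)=1-(-1)^\iota\,t\,e^{-ipa},
\]
and consider on $L^2(-1,1)$ the operators with kernels
\begin{equation}\label{eq:V}
V_\iota(p,q)=-\frac{h_\iota(p)e^{i(p-q)x}-h_\iota(q)}{2\pi i\,(p-q)},\qquad
R(p,q)=\frac{e^{-iqx}}{2\pi}.
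\end{equation}
We work with three functions of $(\vt,x)$:
\[
W_0=\det(1+V_0),\qquad
W_1=\det(1+V_1+R)-\det(1+V_1),\qquad
W_2=\frac{\partial_x^2W_0|_{a=0}}{(1-t)^2}.
\]
They are entire in $(t,x)$. For $W_2$ this holds because $W_0|_{a=0}=1-(1-t)x/\pi+O((1-t)^2)$. Write
\[
W_1=\sum_{k\ge0}F^{(1)}_k(x)\,t^k,\qquad W_2=\sum_{k\ge0}F^{(2)}_k(x)\,t^k .
\]
Our first proposition is proved in Section \ref{sec:map}.

\begin{proposition}[Determinant formulas]\label{prop:det}
We have $F^{(1)}_k(x)\ge0$ for $x>a$, and $F_k^{(2)}(x)\ge0$ for $x>0$. The limits \eqref{eq:gamma} and \eqref{eq:rho2} exist, and for $r>a$,
\begin{equation}\label{eq:det}
\gamma(r)=\frac1b\sum_{0\le k<r/a-1}(-1)^{\kappa k}F^{(1)}_k(r-ka),
\qquad
\rho_2(r)=\frac1b\sum_{0\le k<r/a-1}F^{(2)}_k(r-a-ka).
\end{equation}
For $0\le r\le a$, we have $\gamma(r)=F_0^{(1)}(r)/b$ and $\rho_2(r)=0$.
\end{proposition}

At $a=0$ and $t=1$, the function $W_1$ is Lenard's determinant. The formula for $\rho_2$ is that of \cite{GP}.

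To state the asymptotics of the determinants, we introduce the curves and regions
\[
\cC_c=\{u-2ic\log u:\ u\ge2\},\qquad \cS_c=\bigcup_{|c'|\le c}\cC_{c'} .
\]

\begin{definition}[Branch expansion]\label{def:branch}
Let $W(\vt,x)$ be entire and $1$-periodic in $\vt$. It has a \emph{branch expansion of order} $\alpha\ge0$ if there is a formal series
\[
\cM(\vt,x)=\sum_{n\ge0}x^{-\alpha-2\vt^2-n}P_n(\vt,\log x),
\]
where each $P_n(\vt,\cdot)$ is a polynomial with coefficients entire in $\vt$, with the following property. Let $\cM_J$ be the sum over $n\le J$. For all compact $\Theta\subset\C$, all $c,M>0$ and all large enough $J$,
\begin{equation}\label{eq:branch}
e^{-2i\vt x}W(\vt,x)=\sum_{|j|\le J}e^{2ijx}\cM_J(\vt+j,x)+O(|x|^{-M})
\end{equation}
uniformly on $\Theta\times\cS_c$.
\end{definition}

Section \ref{sec:exp} contains the proof of the next result.

\begin{proposition}[Expansion of the determinants]\label{prop:exp}
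For $a\ge0$, the functions $W_0,W_1,W_2$ have branch expansions $\cM^{(0)},\cM^{(1)},\cM^{(2)}$, of orders $(b-1)^2/2$, $b^2/2$ and $0$. Their leading coefficients do not depend on $\log x$, and are
\begin{align}
P_0^{(0)}&=2^{-\frac{(b-1)^2}2-2\vt^2}(2\pi)^{1-b}e^{\frac{(b-1)^2}2-i\pi(b-1)\vt}\,
G\big(\tfrac{b+1}2+\vt\big)^2G\big(\tfrac{b+1}2-\vt\big)^2,\label{eq:P0}\\
P_0^{(1)}&=\pi^{-1}2^{-\frac{b^2}2-2\vt^2}(2\pi)^{1-b}e^{\frac{(b-1)(b+3)}2-i\pi b\vt}\,
G\big(1+\tfrac b2+\vt\big)^2G\big(1+\tfrac b2-\vt\big)^2,\label{eq:P1}\\
P_0^{(2)}&=\pi^{-2}2^{-2\vt^2}e^{-2\pi i\vt}\,G(2+\vt)^2G(2-\vt)^2.\label{eq:P2}
\end{align}
Moreover, as formal series,
\begin{equation}\label{eq:M2}
\cM^{(2)}=(1-t)^{-2}(2i\vt+\partial_x)^2\cM^{(0)}|_{a=0}.
\end{equation}
\end{proposition}

The sums in \eqref{eq:det} are evaluated with the following formula, proved in Section \ref{sec:sum}.

\begin{proposition}[Summation formula]\label{prop:sum}
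Let $W=\sum_{k\ge0}f_k(x)t^k$ have a branch expansion $\cM$, and assume that $f_k(x)\ge0$ for all $k$ and all $x>x_*$, where $x_*\ge0$. Set $\xi=i(b-1)/(2b)$. As $r\to\infty$,
\begin{equation}\label{eq:sum}
\sum_{k\ge0:\ r-ka>x_*}(-1)^{\kappa k}f_k(r-ka)\simeq
\frac1b\sum_{m\in\Z+\kappa/2}e^{2\pi im\rho r}\sum_{l\ge0}\frac{\xi^l}{l!}
\big(\partial_\vt^l\partial_x^l\cM\big)\Big(\frac mb,\frac rb\Big).
\end{equation}
\end{proposition}

These three propositions imply the results of the previous section.

\begin{proof}[Proof of Theorems \ref{th:gamma} and \ref{th:pair}]
Apply \eqref{eq:sum} to $W_1$ with $x_*=a$. Each derivative in $x$ lowers the power of $r$ by one, and each derivative in $\vt$ produces at most a factor $\log r$. The $m$-th harmonic of $\gamma$ therefore has the form stated in \eqref{eq:thgamma}, with leading term
\[
b^{-2}e^{2\pi im\rho r}P_0^{(1)}(m/b)\,(r/b)^{-b^2/2-2m^2/b^2}.
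\]
Since $2r/b=2\pi\rho r$ and $1/(\pi b)=\rho$, formula \eqref{eq:P1} gives \eqref{eq:Am}.

For $\rho_2$, apply \eqref{eq:sum} to $W_2$, with $\kappa=0$, $x_*=0$ and $r-a$ in place of $r$. The phase of the $m$-th leading term is $e^{2\pi im\rho(r-a)}e^{-2\pi im/b}=e^{2\pi im\rho r}$, because $\rho a+1/b=1$. Expanding the functions of $r-a$ in terms of $r$ gives \eqref{eq:thpair}.

It remains to compute the part with $m=0$. In this paragraph $\cM^{(0)}$ is taken at $a=0$. The coefficients of $\cM^{(2)}$ are entire, so by \eqref{eq:M2} the series $(2i\vt+\partial_x)^2\cM^{(0)}$ vanishes to second order at $\vt=0$. Its terms of order $0$ and then $1$ in $\vt$ show that $P^{(0)}_n=O(\vt^2)$ for $n\ge1$. By \eqref{eq:P0}, $P_0^{(0)}$ is even and equals $1$ at $\vt=0$. Hence $\cM^{(0)}=1+\vt^2\varphi$, where the series $\varphi$ is regular at $\vt=0$ and satisfies
\[
\partial_\vt^{l'}\partial_x^l\varphi(0,x)=O(x^{-l+\varepsilon}),\qquad
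\partial_x^2\varphi(0,x)=2x^{-2}+O(x^{-3+\varepsilon}).
\]
With $w(\vt)=-4\pi^2\vt^2/(1-t)^2$, which equals $1$ at $\vt=0$, formula \eqref{eq:M2} becomes
\[
\pi^2\cM^{(2)}=w(\vt)\big(1+\vt^2\varphi-i\vt\,\partial_x\varphi-\tfrac14\partial_x^2\varphi\big).
\]
Only $l=0,1,2$ contribute above order $x^{-3+\varepsilon}$, and we obtain
\[
\pi^2\sum_l\frac{\xi^l}{l!}\partial_\vt^l\partial_x^l\cM^{(2)}(0,x)
=1+\big(\xi-\tfrac i2\big)^2\partial_x^2\varphi(0,x)+O(x^{-3+\varepsilon})
=1-\frac1{2b^2x^2}+O(x^{-3+\varepsilon}).
\]
Taking $x=(r-a)/b$ and multiplying by $(\pi b)^{-2}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mom}]
For bosons, Theorem \ref{th:gamma} gives
\[
\gamma(r)-\rho A_0(2\pi\rho r)^{-\alpha}=O(r^{-\alpha-1+\varepsilon})+O(r^{-\alpha-2K}).
\]
This is integrable at infinity, since $\alpha>1/2$ and $\alpha+2K\ge2$. The three cases are $\alpha<1$, $\alpha=1$ and $\alpha>1$, and they follow from the Fourier transform of $|r|^{-\alpha}\mathbf 1_{\{|r|>1\}}$. For fermions, $\gamma$ is integrable because $(K+1/K)/2>1$.
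\end{proof}

\section{The excluded-volume mapping}\label{sec:map}

In this section we prove Proposition \ref{prop:det}. Let $\Lambda_N=\{(2j-N-1)/N:1\le j\le N\}$, a grid in $(-1,1)$ of mesh $2\pi/\ell=2/N$. By Vandermonde's formula,
\begin{equation}\label{eq:vdm}
\Delta(y_0,\dots,y_{N-1})=c_N\det\big[e^{ipy_j}\big]_{p\in\Lambda_N,\ 0\le j<N},\qquad |c_N|=1 .
\end{equation}
In particular, $\Delta^2/(N!\,\ell^N)$ is the joint density of the circular unitary ensemble on a circle of length $\ell$.

\paragraph{The mapping.} Tag one rod and label it $0$. The change of variables \eqref{eq:y} is a bijection, with Jacobian $1$, from allowed configurations with a tagged rod onto
\[
(\R/L\Z)\times\{0<y_1<\dots<y_{N-1}<\ell\}.
\]
The first coordinate is the position of the tagged rod, and it ranges over a circle of length $L$ rather than $\ell$. It follows that
\begin{equation}\label{eq:Z}
Z=\frac L\ell\,N!\,\ell^N .
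\end{equation}
It also follows that, under $\Psi^2$, the vector $(y_j)$ is the circular unitary ensemble seen from one of its points.

\paragraph{The density matrix.} Fix $r$ and take $N$ large. Consider the part of the integral in \eqref{eq:gamma} where $k(X)=k$, and set $x=r-ka$. Order the coordinates of $X$ as $x_1<\dots<x_{N-1}$ and let $y_j=x_j-ja$. The configurations $(0,X)$ and $(r,X)$ are both allowed exactly when
\begin{equation}\label{eq:domain}
0<y_1<\dots<y_k<x-a,\qquad x<y_{k+1}<\dots<y_{N-1}<\ell .
\end{equation}
For $k\ge1$ this requires $x>a$. The shrunken coordinates of $(0,X)$ are $(0,y_1,\dots,y_{N-1})$. Those of $(r,X)$ are, up to a common translation,
\[
(y_1+a,\dots,y_k+a,\ x,\ y_{k+1},\dots,y_{N-1}).
\]
Write $y'=y+a$ if $y<x-a$, and $y'=y$ if $y>x$. Moving $x$ to the first place in $\Delta$ produces the sign $(-1)^k$. By \eqref{eq:Z}, the part of the integral that we consider equals $(-1)^{\kappa k}F_{k,N}(x)/b$, where
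\[
F_{k,N}(x)=\frac{(-1)^k}{\ell^N}\int_{\eqref{eq:domain}}\Delta(0,y_1,\dots,y_{N-1})\,\Delta(x,y'_1,\dots,y'_{N-1})\dd y\ \ge0 .
\]

Now fix $x>a$, and let $\lambda$ be the measure with density $-t$ on $(0,x-a)$ and density $1$ on $(x,\ell)$. The integrand is symmetric in the $y_j$, so
\[
\sum_kt^kF_{k,N}(x)=\frac1{(N-1)!\,\ell^N}\int\Delta(0,y)\,\Delta(x,y')\prod_{j=1}^{N-1}\lambda(\mathrm dy_j).
\]
Add to $\lambda$ an atom of mass $\varepsilon$ at which $(y,y')=(0,x)$. By \eqref{eq:vdm} and Andr\'eief's identity, the last expression is the coefficient of $\varepsilon$ in
\[
\det\Big[\frac1\ell\int e^{ipy-iqy'}\lambda(\mathrm dy)+\frac\varepsilon\ell\,e^{-iqx}\Big]_{p,q\in\Lambda_N}.
\]
The integral can be computed:
\begin{equation}\label{eq:Vint}
\int e^{ipy-iqy'}\lambda(\mathrm dy)
=\ell\delta_{pq}-\int_0^xe^{i(p-q)y}\dd y-te^{-iqa}\int_0^{x-a}e^{i(p-q)y}\dd y
=\ell\delta_{pq}+2\pi V_1(p,q).
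\end{equation}
The term in $\varepsilon$ has rank one. Therefore
\begin{equation}\label{eq:finite1}
\sum_kt^kF_{k,N}(x)=\det\big[\delta_{pq}+\tfrac2N(V_1+R)(p,q)\big]-\det\big[\delta_{pq}+\tfrac2NV_1(p,q)\big].
\end{equation}
For $0\le x\le a$, the same computation with $t=0$ gives $F_{0,N}(x)$.

\paragraph{The pair correlation.} For the circular unitary ensemble, let $D_{k,N}(x)$ be the density of finding points at $0$ and $x$ with exactly $k$ points between them. The law of $y_{k+1}$ has density $(\ell/N)D_{k,N}$, and $x_{k+1}-x_0=y_{k+1}+(k+1)a$. Hence the expression under the limit in \eqref{eq:rho2} is
\[
\frac1b\sum_{0\le k<r/a-1}D_{k,N}(r-a-ka).
\]
If $n(u,v)$ is the number of points in $(u,v)$, Andr\'eief's identity gives
\[
\mathbb E\,t^{n(u,v)}=\det\big[\delta_{pq}+\tfrac2NV_0(p,q)\big]\Big|_{a=0,\ x=v-u}.
\]
Applying $-\partial_u\partial_v$ to the left-hand side yields $(1-t)^2\sum_kt^kD_{k,N}(v-u)$. Thus
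\begin{equation}\label{eq:finite2}
\sum_kt^kD_{k,N}(x)=(1-t)^{-2}\,\partial_x^2\det\big[\delta_{pq}+\tfrac2NV_0(p,q)\big]\Big|_{a=0}.
\end{equation}

\paragraph{The thermodynamic limit.} Let $A$ be a continuous kernel, and expand $\det[\delta_{pq}+\frac2NA(p,q)]$ in principal minors. The $n$-th term is a Riemann sum for the $n$-th term of the Fredholm series of $\det(1+A)$. By Hadamard's inequality, both are bounded by
\begin{equation}\label{eq:hadamard}
(2\|A\|_\infty)^n\,n^{n/2}/n!\,.
\end{equation}
So \eqref{eq:finite1} and \eqref{eq:finite2} converge to $W_1$ and $W_2$, locally uniformly in $(t,x)$; near $t=1$ we use the maximum principle. Their Taylor coefficients in $t$ converge as well. For fixed $r$ only boundedly many $k$ contribute, and Proposition \ref{prop:det} follows. \qed

\section{Proof of the expansion of the determinants}\label{sec:exp}

We first obtain an expansion along one complex curve, on which a single branch dominates (Sections \ref{sub:rhp} to \ref{sub:int}). Periodicity in $\vt$ then determines all the other branches (Section \ref{sub:all}), and the constants are computed last (Section \ref{sub:const}). In Sections \ref{sub:rhp} to \ref{sub:int}, the parameter $a$ is complex, $\iota\in\{0,1\}$ is fixed, and we write $h=h_\iota$, $V=V_\iota$ and $\tau=\det(1+V)$.

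\subsection{The Riemann--Hilbert representation}\label{sub:rhp}

Set $\mathbf f(p)=(h(p)e^{ipx},1)^T$ and $\mathbf g(p)=(e^{-ipx},-h(p))^T$. Then
\[
V(p,q)=-\frac{\mathbf f(p)^T\mathbf g(q)}{2\pi i(p-q)},\qquad \mathbf f(p)^T\mathbf g(p)=0 .
\]
We look for a $2\times2$ matrix $X(z)$, analytic off $[-1,1]$, such that:
\begin{itemize}
\item its boundary values on $(-1,1)$ from above and below satisfy $X_+=X_-\mathsf J$, where
\[
\mathsf J=I-\mathbf f\,\mathbf g^T=\begin{pmatrix}1-h&h^2e^{izx}\\-e^{-izx}&1+h\end{pmatrix};
\]
\item $X(z)=O(\log|z\mp1|)$ as $z\to\pm1$;
\item $X(z)=(I+X_1z^{-1}+O(z^{-2}))\,z^{-\iota\sigma_3}$ as $z\to\infty$.
\end{itemize}
Since $\det\mathsf J=1$, Liouville's theorem gives $\det X=1$ for any solution.

\begin{lemma}[Differential identity]\label{lem:diff}
If $\tau\ne0$ and $X$ exists, then $\partial_xW_\iota=-i(X_1)_{11}W_\iota$. If moreover $\iota=1$, then $i\tau=(X_1)_{12}W_1$.
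\end{lemma}

\begin{proof}
Following \cite{IIKS}, let $\mathbf F=(1+V)^{-1}\mathbf f/(2\pi i)$ and
\[
Y(z)=I-\int_{-1}^1\frac{\mathbf F(p)\mathbf g(p)^T}{p-z}\dd p=I+\frac{Y_1}z+\frac{Y_2}{z^2}+\cdots,
\qquad Y_n=\int_{-1}^1p^{n-1}\mathbf F\mathbf g^T\dd p .
\]
The equation for $\mathbf F$ gives $Y_\pm\mathbf f=2\pi i\,\mathbf F$, hence $Y_+=Y_-\mathsf J$. The singularities of $Y$ at $\pm1$ are logarithmic, so $YX^{-1}$ is entire.

The kernel $\partial_xV(p,q)=-\mathbf f_1(p)\mathbf g_1(q)/(2\pi)$ has rank one, and therefore
\[
\partial_x\tau=-i(Y_1)_{11}\tau .
\]
If $\iota=0$, then $Y=X$ by Liouville's theorem and we are done.

Let $\iota=1$. Since $R(p,q)=\mathbf f_2(p)\mathbf g_1(q)/(2\pi)$, we have $W_1=i\tau(Y_1)_{21}$. Differentiating the equation for $\mathbf F_2$ gives $\partial_x\mathbf F_2=i(Y_1)_{21}\mathbf F_1$, so
\[
\partial_x(Y_1)_{21}=i(Y_1)_{11}(Y_1)_{21}-i(Y_2)_{21},\qquad \partial_xW_1=\tau(Y_2)_{21}.
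\]
The second row of $YX^{-1}$ tends to $((Y_1)_{21},0)$ at infinity, so it is constant. Thus the second row of $Y$ is $(Y_1)_{21}$ times the first row of $X$. Comparing expansions at infinity,
\[
(Y_2)_{21}=(Y_1)_{21}(X_1)_{11},\qquad 1=(Y_1)_{21}(X_1)_{12}.
\]
Both identities of the lemma follow.
\end{proof}

\subsection{Steepest descent}\label{sub:sd}

Define
\[
\mu(z)=\vt-\frac{az}{2\pi},\qquad \beta^\pm(z)=\frac\iota2\mp\mu(z),\qquad
s=\iota+\frac a\pi,\qquad \beta_\pm=\beta^\pm(\pm1)=\frac s2\mp\vt .
\]
Then $1-h=e^{\mp2\pi i\beta^\pm}$. We call $(\vt,a)$ \emph{admissible} if neither $\beta_+$ nor $\beta_-$ is a negative integer. The admissible set is the complement of a locally finite union of complex lines in $\C^2$, so it is open and connected. Set
\[
\eta=\beta_+^2+\beta_-^2=\frac{s^2}2+2\vt^2,\qquad \varpi=e^{ix}x^{-2\vt}.
\]
We let $x\to\infty$ in the tube
\[
\cT_\vt=\{x:\ \Re x>2,\ |\Im x+2\Re\vt\,\log\Re x|<1\},
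\]
where both $\varpi$ and $\varpi^{-1}$ are bounded. For $z$ near $\pm1$, and with $\beta=\beta^\pm(z)$, put
\begin{equation}\label{eq:omega}
\omega_\pm(z)=\pm\frac{2\pi i}{\Gamma(1+\beta)^2}\,e^{-2a/\pi}\,(1\pm z)^{2\beta-2\iota}\,x^{2\beta}\,e^{\pm ix\mp i\pi\beta}.
\end{equation}

\begin{lemma}[Solution in the tube]\label{lem:sd}
Let $(\vt,a)$ be admissible. For $x\in\cT_\vt$ with $\Re x$ large, $X$ exists and
\begin{align}
-i(X_1)_{11}&\simeq2i\vt-\frac\eta x+\sum_{n\ge2}x^{-n}\sum_j\varpi^{2j}q_{n,j}(\log x),\label{eq:X11}\\
(X_1)_{12}&=\frac ix\sum_\pm\beta_\pm^2\,\omega_\pm(\pm1)+O\big(|x^{s}|\,|x|^{-3/2}\big).\label{eq:X12}
\end{align}
The sums over $j\in\Z$ are finite, and the $q_{n,j}$ are polynomials whose coefficients are analytic on the admissible set. All estimates are locally uniform in $(\vt,a)$.
\end{lemma}

\begin{proof}
\emph{Opening a lens.} We have $\mathsf J=\mathsf L\,(1-h)^{\sigma_3}\,\mathsf U$, where
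\[
\mathsf L=\begin{pmatrix}1&0\\-e^{-izx}/(1-h)&1\end{pmatrix},\qquad
\mathsf U=\begin{pmatrix}1&h^2e^{izx}/(1-h)\\0&1\end{pmatrix}.
\]
The function
\[
\delta(z)=e^{-a/\pi}(z-1)^{-\iota}\Big(\frac{z-1}{z+1}\Big)^{\mu(z)+\iota/2}
\]
is analytic off $[-1,1]$. It satisfies $\delta_+=(1-h)\delta_-$ on $(-1,1)$, and $\delta(z)=z^{-\iota}(1-2\vt/z+O(z^{-2}))$ at infinity. Near $\pm1$, with $\beta=\beta^\pm(z)$,
\begin{equation}\label{eq:delta}
\delta(z)^2=e^{-2a/\pi}(1\pm z)^{2\beta-2\iota}(\pm z-1)^{-2\beta}.
\end{equation}

Near $\pm1$ we use the coordinate $\zeta=x(z\mp1)$. The upper lip of the lens follows the two rays $\zeta\in i\R_+$ up to $\Im z=1/2$ and joins them horizontally. The lower lip is built in the same way from the rays $\zeta\in-i\R_+$. Both are oriented from $-1$ to $1$. We seek $X$ in the form
\[
X=S\delta^{\sigma_3}\mathsf U\ \text{ in the upper lens},\qquad
X=S\delta^{\sigma_3}\mathsf L^{-1}\ \text{ in the lower lens},\qquad
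X=S\delta^{\sigma_3}\ \text{ elsewhere}.
\]
Then $S$ must tend to $I$ at infinity and have no jump on $(-1,1)$. Its jumps must be $\delta^{\sigma_3}\mathsf U\delta^{-\sigma_3}$ on the upper lip and $\delta^{\sigma_3}\mathsf L\delta^{-\sigma_3}$ on the lower lip.

Use \eqref{eq:delta}, the identity $h^2/(1-h)=-4\sin^2(\pi\beta)$ and the reflection formula for $\Gamma$. Near either endpoint, with $\omega=\omega_\pm(z)$ and $y>0$, the jump conditions become
\begin{equation}\label{eq:local}
\begin{aligned}
S_{\rm right}&=S_{\rm left}\begin{pmatrix}1&2\pi i\,\omega\,y^{-2\beta}e^{-y}/\Gamma(-\beta)^2\\0&1\end{pmatrix}&&\text{at }\zeta=iy,\\
S_{\rm left}&=S_{\rm right}\begin{pmatrix}1&0\\-2\pi i\,\omega^{-1}y^{2\beta}e^{-y}/\Gamma(1+\beta)^2&1\end{pmatrix}&&\text{at }\zeta=-iy.
\end{aligned}
\end{equation}
Here ``right'' and ``left'' denote the limits from $\Re\zeta>0$ and $\Re\zeta<0$.

\emph{The local solution.} Let $u_\lambda(w)=w^\lambda U(\lambda,1,w)$, where $U$ is Tricomi's function. We use three facts from \cite[\S13.2, \S13.7]{DLMF}, which hold for $|\arg w|\le\pi$ and locally uniformly in $\lambda$. First, $U(\lambda,1,w)=O(\log|w|)$ at $0$. Second, at infinity,
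\begin{equation}\label{eq:uas}
u_\lambda(w)\simeq\sum_{n\ge0}\frac{(\lambda)_n^2}{n!}(-w)^{-n}.
\end{equation}
Third, the connection formula \cite[(13.2.41)]{DLMF} gives
\begin{equation}\label{eq:ujump}
u_\lambda(ye^{i\pi})-u_\lambda(ye^{-i\pi})=\frac{2\pi i}{\Gamma(\lambda)^2}\,y^{2\lambda-1}e^{-y}u_{1-\lambda}(y),\qquad y>0 .
\end{equation}

Choose $r_0\le1/4$ such that $|a|r_0/\pi\le1/4$ and $\beta^\pm(z)$ avoids the negative integers on the disc $|z\mp1|\le r_0$. In that disc define
\[
\Pi(z)=\begin{pmatrix}
u_\beta(-i\zeta)&-\beta^2\omega\,\dfrac{u_{1-\beta}(i\zeta)}{i\zeta}\\[2ex]
\omega^{-1}\,\dfrac{u_{1+\beta}(-i\zeta)}{-i\zeta}&u_{-\beta}(i\zeta)
\end{pmatrix}.
\]
Applying \eqref{eq:ujump} with $\lambda=1-\beta,-\beta$ on the upper ray, and with $\lambda=\beta,1+\beta$ on the lower ray, shows that $\Pi$ satisfies \eqref{eq:local}. The matrix $\Pi\delta^{\sigma_3}$ is $O(\log|z\mp1|)$. For fixed $\beta$ and $\omega$, the function $\zeta\mapsto\det\Pi$ is entire and tends to $1$, so $\det\Pi=1$. By \eqref{eq:uas}, on the boundary circle $\Pi$ has a complete expansion in powers of $1/\zeta$, which begins with
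\begin{equation}\label{eq:Pi}
\Pi=I+\frac1{i\zeta}\begin{pmatrix}\beta^2&-\beta^2\omega\\-\omega^{-1}&-\beta^2\end{pmatrix}+\cdots .
\end{equation}
In every term, the off-diagonal entries carry one factor $\omega^{\pm1}$ and the diagonal entries carry none.

\emph{The error problem.} Write $S=x^{s\sigma_3/2}\cR\,x^{-s\sigma_3/2}$ outside the two discs, and the same expression multiplied on the right by $\Pi$ inside them. Then $\cR$ must be analytic in the discs and tend to $I$ at infinity. On the parts of the lips outside the discs, its jump is $I+O(e^{-c\Re x})$ for some $c>0$. On the two circles, oriented clockwise, its jump is $\Pi$ with $\omega$ replaced by $x^{-s}\omega$. By \eqref{eq:omega},
\begin{equation}\label{eq:omegat}
x^{-s}\omega_\pm(z)=\varpi^{\pm1}\exp\big(\pm\tfrac a\pi(z\mp1)\log x\big)\,e_\pm(z),
\end{equation}
where $e_\pm$ is analytic, has no zero in the disc, and does not depend on $x$. So $x^{-s}\omega$ and its inverse are $O(|x|^{1/4})$, and the jump on the circles is $I+O(|x|^{-3/4})$.

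The contours depend on $x$ only through $\arg x$, which tends to $0$, so their Cauchy operators are uniformly bounded on $L^2$. Hence $\cR=I+\cR_1/z+\cdots$ exists for large $\Re x$ and is given by the Neumann series \cite{DZ}. This yields a solution $X$, with
\begin{equation}\label{eq:X1R1}
X_1=x^{s\sigma_3/2}\cR_1x^{-s\sigma_3/2}-2\vt\sigma_3 .
\end{equation}

In the Neumann series the lips contribute an exponentially small amount. On the circles we insert the expansion \eqref{eq:Pi}. A product of terms of total order $x^{-n}$ has at most $n$ factors, so it is $O(|x|^{-3n/4})$, and the same bound holds for the remainders. All these terms are meromorphic in the discs, with poles only at $\pm1$. Each Cauchy integral therefore amounts to taking principal parts, and the final integral that gives $\cR_1$ is a sum of residues. By \eqref{eq:omegat}, the coefficient of $x^{-n}$ in $\cR_1$ is a polynomial in $\log x$ and $\varpi^{\pm1}$, with coefficients analytic in $(\vt,a)$. A diagonal entry contains an even number of off-diagonal factors, hence only even powers of $\varpi$. The term of order $x^{-1}$ is the sum of the two residues of the term displayed in \eqref{eq:Pi}, with $x^{-s}\omega$ in place of $\omega$. Together with \eqref{eq:X1R1}, this gives \eqref{eq:X11} and \eqref{eq:X12}.
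\end{proof}

\subsection{Integration along the tube}\label{sub:int}

\begin{lemma}[Expansion in the tube]\label{lem:tube}
For admissible $(\vt,a)$, locally uniformly, and for $x\to\infty$ in $\cT_\vt$,
\begin{equation}\label{eq:tube}
e^{-2i\vt x}x^{\eta}\,W_\iota\simeq\sum_{n\ge0}x^{-n}\sum_j\varpi^{2j}p_{n,j}(\vt,\log x).
\end{equation}
The sums over $j$ are finite, and the $p_{n,j}$ are polynomials in $\log x$ with coefficients analytic on the admissible set. The term with $n=0$ is a constant $C_\iota(\vt,a)$.
\end{lemma}

\begin{proof}
Consider a monomial $x^{-n}\varpi^{2j}(\log x)^l$ with $n\ge2$. If $j=0$, it has a primitive equal to $x^{1-n}$ times a polynomial in $\log x$. If $j\ne0$, it is the derivative of itself divided by $2ij$, up to monomials containing $x^{-n-1}$. So for each $M\ge2$, by \eqref{eq:X11}, there is a finite combination $\Phi$ of monomials with $n\ge1$ such that
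\[
-i(X_1)_{11}=2i\vt-\eta/x+\partial_x\Phi+O(|x|^{-M}).
\]
Put $H=e^{-2i\vt x}x^\eta e^{-\Phi}W_\iota$. Lemma \ref{lem:diff} gives
\begin{equation}\label{eq:gronwall}
|\partial_xH|\le C|x|^{-M}|H|
\end{equation}
for large $\Re x$, wherever $\tau\neq0$. The function $\tau$ is entire in $(\vt,a,x)$ and equals $1$ at $a=x=0$. Its zero set is thus nowhere dense, and \eqref{eq:gronwall} extends across it by continuity.

By Gronwall's lemma, $H$ is bounded in the tube and $H=C_\iota+O(|x|^{1-M})$ for a constant $C_\iota$. This constant is the locally uniform limit, as $u\to\infty$, of $e^{-2i\vt x}x^\eta W_\iota$ evaluated at $x=u-2i\vt\log u$. It is therefore analytic and independent of $M$. Expanding $e^\Phi$ proves \eqref{eq:tube}.
\end{proof}

\subsection{From one branch to all branches}\label{sub:all}

\begin{lemma}[Use of periodicity]\label{lem:all}
Let $W(\vt,x)$ be entire and $1$-periodic in $\vt$, let $\alpha\ge0$, and let $\cE\subset\C$ be closed, discrete and invariant under integer translations. Assume that:
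\begin{enumerate}
\item for each compact $\Theta$ and each $c>0$, there is $B$ with $|W|\le B\exp(|x|^B)$ on $\Theta\times\cS_c$;
\item locally uniformly in $\vt\notin\cE$, the function $e^{-2i\vt x}x^{\alpha+2\vt^2}W$ has an expansion of the form \eqref{eq:tube} on the curve $\cC_{\Re\vt}$, with coefficients analytic off $\cE$.
\end{enumerate}
Then $W$ has a branch expansion of order $\alpha$, with $P_n=p_{n,0}$.
\end{lemma}

\begin{proof}
We will use an interpolation bound. Let $f$ be analytic between $\cC_{c_1}$ and $\cC_{c_2}$, with the growth allowed in assumption 1, and suppose that $f=O(|x|^{m_i})$ on $\cC_{c_i}$ for $i=1,2$. Then $f=O(|x|^{m(c)})$ on the intermediate curves $\cC_c$, where $m(c)=m_0+2\lambda c$ is the affine function with $m(c_i)=m_i$. Indeed, $x^{-m_0}e^{-i\lambda x}f$ is bounded on the boundary. Since $\arg x\to0$ in the region, we may multiply it by $\exp(-\varepsilon x^{B+1})$, apply the maximum principle and let $\varepsilon\to0$.

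Write $\widehat W=e^{-2i\vt x}W$. In the first three steps, $\vt$ lies in a compact set disjoint from $\cE$.

\emph{Polynomial bounds.} Since $W(\vt,x)=W(\vt+j,x)$, assumption 2 shows that $\widehat W$ grows at most polynomially on each curve $\cC_{\Re\vt+j}$, $j\in\Z$. By interpolation, it grows at most polynomially on each $\cS_c$.

\emph{Identification of the coefficients.} For $f$ analytic and polynomially bounded on each $\cS_c$, set
\[
\langle f\rangle_u=\frac1{\sqrt{\pi u}}\int_{u/2}^{2u}f(x)\,e^{-(x-u)^2/u}\dd x .
\]
By Cauchy's theorem, the path may be replaced by the corresponding arc of any $\cC_c$, with an error $O(e^{-u/5})$. On that arc the normalised Gaussian has bounded $L^1$ norm. If $f=e^{2ijx}x^\lambda(\log x)^l$ with $j\in\Z\setminus\{0\}$, repeated integration by parts shows that $\langle f\rangle_u=O(u^{-M})$ for all $M$. If $f=x^\lambda(\log x)^l$, then $\langle f\rangle_u\sim f(u)$.

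Fix $j\in\Z$ and take $f=e^{-2ijx}x^{\alpha+2(\vt+j)^2}\widehat W$. The non-oscillating parts of its expansions on $\cC_{\Re\vt+j}$ and on $\cC_{\Re\vt}$ are respectively
\[
\sum_nx^{-n}p_{n,0}(\vt+j,\log x)\qquad\text{and}\qquad\sum_nx^{2j^2-n}p_{n,j}(\vt,\log x).
\]
Each of them determines $\langle f\rangle_u$ to all orders. The two series must coincide, since otherwise the largest monomial of their difference would be detected by $\langle\cdot\rangle_u$. With $P_n=p_{n,0}$ for $n\ge0$ and $P_n=0$ for $n<0$, we get
\[
p_{n,j}(\vt,\cdot)=P_{n-2j^2}(\vt+j,\cdot).
\]

\emph{The remainder.} Let $R_J=\widehat W-\sum_{|j|\le J}e^{2ijx}\cM_J(\vt+j,x)$. By the previous step, for any $M$ we have $R_J=O(|x|^{-M})$ on $\cC_{\Re\vt}$ once $J$ is large. On a curve $\cC_{c'}$, the $j$-th term of the sum is
\[
O\big(|x|^{4jc'-2\Re(\vt+j)^2+1}\big),
\]
and this exponent is bounded above uniformly in $j$. Take $c\ge|\Re\vt|+1$. Then $R_J=O(|x|^{B'})$ on $\cC_{\pm2c}$, with $B'\ge0$ independent of $J$. Interpolating between $\cC_{\Re\vt}$ and $\cC_{\pm2c}$ gives $R_J=O(|x|^{B'-M/3})$ on $\cS_c$. Since $M$ is arbitrary, this proves \eqref{eq:branch} away from $\cE$.

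\emph{The exceptional points.} List the monomials $x^{-n}(\log x)^l$ of the series $\sum_nx^{-n}P_n$ by decreasing size. Suppose that the coefficients of those preceding $x^{-n}(\log x)^l$ extend to entire functions, and let $f_\vt$ be $x^{\alpha+2\vt^2}\widehat W$ minus these earlier terms. The next coefficient is the limit of the entire functions
\[
\vt\mapsto u^n(\log u)^{-l}\langle f_\vt\rangle_u,
\]
and the convergence is locally uniform off $\cE$. By the maximum principle on small circles around the points of $\cE$, the limit extends to an entire function. By induction all the coefficients are entire. Then $R_J$ is entire in $\vt$, and its bound extends across $\cE$ by the maximum principle as well.
\end{proof}

We apply this lemma for real $a\ge0$. The integral form of the kernel in \eqref{eq:Vint}, and its analogue for $\iota=0$, show that $V_\iota$ and $R$ are bounded by a power of $|x|$ on $\cS_c$. Assumption 1 for $W_0$ and $W_1$ then follows from \eqref{eq:hadamard}. Assumption 2 is Lemma \ref{lem:tube}, with $\alpha=s^2/2$ and $\cE=\pm s/2+\Z$. Note that $s=b-1$ for $\iota=0$, and $s=b$ for $\iota=1$.

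For $W_2$ we take $\alpha=0$ and $\cE=\Z$. Both assumptions follow from those for $W_0|_{a=0}$ by Cauchy's estimates, because $\cC_{\Re\vt}$ runs along the middle of the tube. Differentiating \eqref{eq:tube} term by term also gives \eqref{eq:M2}.

\subsection{The constants}\label{sub:const}

It remains to prove \eqref{eq:P0}, \eqref{eq:P1} and \eqref{eq:P2}. We use the following special case of \cite[Theorem 2.1]{KKMST}. In the notation of that paper it corresponds to $q=1$, $p(\lambda)=\lambda$, $\gamma F=-h$ and $g=\log h$, after conjugating our kernel by $e^{ipx/2}$.

\begin{proposition}[Small symbols, \cite{KKMST}]\label{prop:kkmst}
Let $h$ be holomorphic near $[-1,1]$, with $0<|h|<1/2$, and let $V$ be given by the formula in \eqref{eq:V}. Set
\[
\nu=-\frac{\log(1-h)}{2\pi i},\qquad \nu_\pm=\nu(\pm1),\qquad k_\pm=\int_{-1}^1\frac{\nu_\pm-\nu(q)}{\pm1-q}\dd q .
\]
As $x\to+\infty$,
\begin{multline*}
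\det(1+V)\sim(2x)^{-\nu_+^2-\nu_-^2}\prod_\pm G(1+\nu_\pm)G(1-\nu_\pm)\\
\times\exp\Big(-\int_{-1}^1\nu\Big(ix+\frac{h'}h\Big)\dd p+\nu_+k_+-\nu_-k_-
+\frac12\iint_{[-1,1]^2}\frac{\nu'(p)\nu(q)-\nu(p)\nu'(q)}{p-q}\dd p\dd q\Big).
\end{multline*}
\end{proposition}

\paragraph{The constant for $W_0$.} Take $\iota=0$, $\vt$ close to $i/100$, and $a>0$ small. Proposition \ref{prop:kkmst} applies, with $\nu(p)=-\vt+(b-1)p/2$, so that $\nu_+=\beta_+$ and $\nu_-=-\beta_-$. We have $-ix\int\nu=2i\vt x$ and $k_\pm=b-1$. The last three terms in the exponential add up to $(b-1)^2/2$.

Next, $\mathrm d\log h=(\pi\cot\pi\nu-i\pi)\dd\nu$. We use the classical formula
\[
\log\frac{G(1+z)}{G(1-z)}=z\log2\pi-\int_0^z\pi w\cot\pi w\dd w,
\]
which gives
\[
\exp\Big(-\int_{-1}^1\nu\,\frac{h'}h\dd p\Big)
=(2\pi)^{1-b}e^{-i\pi(b-1)\vt}\,\frac{G(1+\nu_+)\,G(1-\nu_-)}{G(1-\nu_+)\,G(1+\nu_-)} .
\]
For these $\vt$ and real $x$, the term $j=n=0$ dominates in \eqref{eq:branch}. Hence $C_0(\vt,a)$ is given by \eqref{eq:P0} for these values of the parameters. Both sides are analytic on the connected admissible set, so they agree on all of it. Since $P_0^{(0)}$ is entire in $\vt$, formula \eqref{eq:P0} holds for all $\vt$.

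\paragraph{The constant for $W_1$.} Take $\iota=1$ and $\vt\notin\R$, so that $\tau=W_0(\vt-\frac12,x)$. We insert \eqref{eq:X12} and \eqref{eq:tube} into the identity $i\tau=(X_1)_{12}W_1$. As in Lemma \ref{lem:tube}, the resulting estimate extends across the zeros of $\tau$ by continuity. On the left-hand side we use the branch expansion of $W_0$.

Divide both sides by $e^{2i\vt x}x^{b-1-b^2/2-2\vt^2}$. On $\cC_{\Re\vt}$, each side becomes a linear combination of $\varpi$ and $\varpi^{-1}$, up to $o(1)$. Since $\varpi^2$ has bounded modulus and its argument tends to infinity, the coefficients must agree. Those of $\varpi^{-1}$ give, with $\beta_-=b/2+\vt$,
\[
i\,P_0^{(0)}\big(\vt-\tfrac12\big)=P_0^{(1)}(\vt)\;\frac{\pi\,e^{-2(b-1)}\,2^{2\beta_--1}\,e^{i\pi\beta_-}}{\Gamma(\beta_-)^2}.
\]
Using \eqref{eq:P0} and $\Gamma(\beta_-)G(\beta_-)=G(1+\beta_-)$, we obtain \eqref{eq:P1}. It extends to real $\vt$ by continuity.

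\paragraph{The constant for $W_2$.} By \eqref{eq:M2}, $P_0^{(2)}=-4\vt^2(1-t)^{-2}P_0^{(0)}|_{a=0}$. Formula \eqref{eq:P2} follows from
\[
(1-t)^2=-4t\sin^2\pi\vt,\qquad \Gamma(1+\vt)\Gamma(1-\vt)=\frac{\pi\vt}{\sin\pi\vt}.
\]
This completes the proof of Proposition \ref{prop:exp}. \qed

\section{Proof of the summation formula}\label{sec:sum}

We prove Proposition \ref{prop:sum}. For each $k$, write $v=k-\rho r$ and $x=r-ka$. By \eqref{eq:units},
\begin{equation}\label{eq:v}
x=\frac rb-av,\qquad k-\frac x\pi=bv .
\end{equation}
Fix $M>0$. The integers $J$ and $l_0$ below are chosen large in terms of $M$.

\paragraph{Atypical values of $k$.} Apply \eqref{eq:branch} at $\vt=\mp i/(2\pi)$, where $t=e^{\pm1}$. Since the $f_k$ are non-negative, there are constants $B$ and $C$ such that, for $x>x_*$,
\[
f_k(x)\,e^{\pm k}\le W\big(\mp\tfrac i{2\pi},x\big)\le C(1+x)^Be^{\pm x/\pi}.
\]
By \eqref{eq:v}, this gives $f_k(x)\le C(1+r)^Be^{-b|v|}$. The terms with $|v|>\sqrt r$ therefore contribute $O(r^{-M})$.

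\paragraph{Typical values of $k$.} Let $|v|\le\sqrt r$, so that $x$ is of order $r$. We have
\[
f_k(x)=\int_{-1/2}^{1/2}W(\vt,x)\,e^{-2\pi ik\vt}\dd\vt .
\]
Insert \eqref{eq:branch}, and substitute $\vt+j\to\vt$ in the $j$-th term. The intervals of integration then fit together, and by \eqref{eq:v},
\[
f_k(x)=\int_{-J-1/2}^{J+1/2}\cM_J(\vt,x)\,e^{-2\pi ibv\vt}\dd\vt+O(r^{-M-1}).
\]
Let $\chi$ be a smooth function equal to $1$ on $[-J,J]$ and supported in $(-J-\frac12,J+\frac12)$. For $|\vt|\ge J$ the integrand is $O(r^{1-2J^2})$, so we may multiply it by $\chi$ within the same error.

Next we expand $\cM_J$ in $x$ around $r/b$, to order $l_0$. The Taylor remainder is $O(r\,(|v|/r)^{l_0})=O(r^{1-l_0/2})$. Setting $\psi_l(\vt)=\chi(\vt)\,\partial_x^l\cM_J(\vt,r/b)$ and integrating by parts $l$ times, we find
\begin{align}
f_k(x)&=\sum_{l<l_0}\frac{(-av)^l}{l!}\int_\R\psi_l(\vt)\,e^{-2\pi ibv\vt}\dd\vt+O(r^{-M-1})\notag\\
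&=\sum_{l<l_0}\frac{\xi^l}{l!}\int_\R\psi_l^{(l)}(\vt)\,e^{-2\pi ibv\vt}\dd\vt+O(r^{-M-1}),\label{eq:fk}
\end{align}
because $-a/(2\pi ib)=\xi$. There are $O(\sqrt r)$ typical values of $k$, so the errors add up to $O(r^{-M})$.

\paragraph{Poisson summation.} Every derivative of $\psi_l$ is $O(r)$. The integrals in \eqref{eq:fk} are therefore $O(r|v|^{-n})$ for every $n$, and their sum may be extended to all $k\in\Z$ at a cost $O(r^{-M})$. For a smooth compactly supported function $\psi$, Poisson's formula reads
\[
\sum_{k\in\Z}(-1)^{\kappa k}\int_\R\psi(\vt)\,e^{-2\pi ib\vt(k-\rho r)}\dd\vt
=\frac1b\sum_{m\in\Z+\kappa/2}e^{2\pi im\rho r}\,\psi\Big(\frac mb\Big).
\]
We apply it to $\psi=\psi_l^{(l)}$ for each $l<l_0$. The cutoff $\chi$ only affects the terms with $|m/b|\ge J$, which are $O(r^{1-2J^2})$. We obtain the right-hand side of \eqref{eq:sum} up to $O(r^{-M})$, and $M$ was arbitrary. \qed

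\end{document}
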